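# Mode decoupling, Airy dispersion and revivals along curved domain walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study semiclassical Dirac waves guided by a curved domain wall. For general walls, the known norm approximations stop at times of order $\varepsilon^{-1/2}$. For general data they also require short times or a wall of constant slope. We reduce the evolution to uncoupled one-dimensional equations, with error $O(\varepsilon^M)$ for $|t|\le\varepsilon^{-M}$ and any $M$. The reduction covers all states of energy $O(\varepsilon^\delta)$, allows turning points, and extends to the Klein–Gordon equation. At time $\varepsilon^{-1/2}$ the chiral mode undergoes an Airy dispersion, which we compute. We also prove a dispersion conjecture of Bal, Becker, Drouot, Fermanian Kammerer, Lu and Watson, and show that its extension to walls of variable slope is false.

## 1. Results

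### 1.1 Setting

Let $0<\varepsilon\le1$, $h=\sqrt\varepsilon$ and $D=-i\partial$. On $L^2(\mathbb R^2;\mathbb C^2)$ consider
$$H=\frac\varepsilon2\sum_{i,j=1}^2(\gamma_{ij}D_i+D_i\gamma_{ij})\sigma_j+\kappa\sigma_3+\varepsilon V,\qquad u(t)=e^{-itH/\varepsilon}u .$$
The $\sigma_j$ are the Pauli matrices. The coefficients lie in $C_b^\infty$, $\gamma$ and $\kappa$ are real, $\inf\det\gamma>0$, and $V$ is Hermitian. Up to conjugation by a density, this includes the Dirac operators of [B]. The *standard operator* is the case $\gamma=I$, $V=0$. We assume
$$\Gamma=\kappa^{-1}(0)\text{ is nonempty and connected},\qquad \inf_{\mathbb R^2}(|\kappa|+|\nabla\kappa|)>0. \tag{A}$$
Remark 9 weakens this to $\inf_\Gamma|\nabla\kappa|>0$. The curve $\Gamma$ may be open or closed.

The *slope* of the wall is $\rho=|\gamma^T\nabla\kappa|$ on $\Gamma$; it is called $\lambda\rho$ in [B]. A *wavepacket* is a function $h^{-1}F((x-x_0)/h)$ with $x_0\in\Gamma$ and $F$ Schwartz.

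### 1.2 Previous results

- Bal, Becker, Drouot, Fermanian Kammerer, Lu and Watson [BBD+] showed, for the standard operator, that chiral wavepackets travel along $\Gamma$ without dispersion, up to $O_{L^2}(h\langle t\rangle)$. They reach beyond $t\sim h^{-1}$ only in special geometries. Their Conjecture 1 states that, for $\rho\equiv1$ and Gaussian data of any polarization, there is $\beta<3/4$ such that
$$u(t)=\text{chiral wavepacket}+O_{L^2}(h\langle t\rangle)+O_{L^\infty}(\varepsilon^{-\beta}\langle t\rangle^{-1/2}) \tag{$D_\beta$}$$
uniformly in $\varepsilon\in(0,1]$ and $t>0$. The version for variable $\rho$, their Conjecture 2, is recorded as open in [D].

- Bal [B, Theorems 2.5 and 2.6] constructed wavepackets on each branch $\xi$, $\pm\sqrt{\xi^2+2n\varepsilon\rho}$ of the dispersion relation. His error is $O(\varepsilon^{-1/4}\langle t\rangle^c(h\langle t\rangle)^j)$ for any $j$, with $c\in\{0,1\}$. Turning points are excluded, and arbitrary wavepackets are covered only when $\rho$ is constant. He obtains analogous results for Klein–Gordon equations. He attributes the barrier $t\sim h^{-1}$ to scattering between branches.

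- Drouot [D] obtained a local normal form with cubic remainder. He deduced that $u(t)$ is a chiral wavepacket plus $O_{L^\infty}(\varepsilon^{-1/4})+O_{L^2}(\varepsilon^{1/4})$ for short times. This holds for all fixed times if $\rho$ is constant and $\Gamma$ is open. He asks whether the restriction to short times can be removed in general.

- Vacelet [V] described the two-scale Wigner measures of general solutions, for open $\Gamma$ and times of order one.

More recent work treats multiple and singular interfaces [FV] and dispersion along straight walls [EKS].

### 1.3 Coordinates

On $\Gamma$ write $\gamma^T\nabla\kappa=\rho\nu$, with $\nu=(\cos\theta,\sin\theta)$, and put $\tau=(-\sin\theta,\cos\theta)$. Parametrize $\Gamma$ by $\mathbf x'(s)=\gamma\tau$. Set
$$\Phi(s,y)=\mathbf x(s)+y\,\rho(s)^{-1/2}\gamma(\mathbf x(s))\nu(s),\qquad Q(s)=\frac{e^{-i\theta(s)\sigma_3/2}}{\sqrt2}\begin{pmatrix}1&1\\ i&-i\end{pmatrix},$$
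$$Ju(s,y)=\chi_0(y)\,|\det\Phi'|^{1/2}\,Q(s)^*u(\Phi(s,y)).$$
Here $0\le\chi_0\le1$ is a cutoff with small fixed support, equal to $1$ near $0$.

The operator $J$ is a contraction into a space $\mathcal H$. If $\Gamma$ is open, $\mathcal H=L^2(\mathbb R^2;\mathbb C^2)$. If $\Gamma$ is closed with period $L$, then $Q(s+L)=-Q(s)$, and $\mathcal H$ consists of the functions antiperiodic in $s$, with the norm taken over one period.

Let $\phi_n$ be the normalized Hermite functions, $\varphi_n(y)=h^{-1/2}\phi_n(y/h)$, and $\phi_{-1}=0$. The operator
$$\mathcal N=\frac1{2\varepsilon}\big(y^2+\varepsilon^2D_y^2-\varepsilon\sigma_3\big)$$
equals $n$ on $\mathcal H_n=\{(f_+(s)\varphi_n,\ f_-(s)\varphi_{n-1})\}$. We have $\mathcal H=\bigoplus_{n\ge0}\mathcal H_n$, with projections $\Pi_n$. The leading model for $H$, as in [B, D, V], is
$$P_1=\varepsilon D_s\sigma_3+\sqrt{\rho(s)}\,(y\sigma_1+\varepsilon D_y\sigma_2).$$
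It is the self-adjoint direct sum of $\varepsilon D_s$ on $\mathcal H_0$ and of $\varepsilon D_s\sigma_3+\sqrt{2n\varepsilon\rho}\,\sigma_1$ on $\mathcal H_n$, $n\ge1$. The branches of [B] correspond to $\Pi_0$ and $\Pi_n^\pm=\Pi_n1_{\pm P_1>0}$, $n\ge1$.

Put $\Lambda=(H^2+\varepsilon)^{1/2}$. For $0<\delta\le\frac12$, call a family $u=u_\varepsilon$ *$\delta$-localized* if $\|\Lambda^Nu\|\le C_N\varepsilon^{\delta N}$ for all $N\ge0$. Normalized states in the spectral subspace $|H|\le\varepsilon^\delta$ are $\delta$-localized. Wavepackets are $\frac12$-localized, by Lemma 6.

### 1.4 New results

**Theorem 1 (decoupling).** Let $N\ge3$. There are a bounded self-adjoint operator $W$ and a self-adjoint operator $K$ on $\mathcal H$ with the following properties. The operator $K$ commutes with every $\Pi_n$. With $U=e^{iW}J$, for all $t\in\mathbb R$ and all $u$ in the domain of $\Lambda^N$,
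$$\|u(t)-U^*e^{-itK/\varepsilon}Uu\|+\|Uu(t)-e^{-itK/\varepsilon}Uu\|\le C_N\Big(1+\frac{|t|}\varepsilon\Big)\|\Lambda^Nu\|, \tag{1}$$
$$\|(U-J)u\|\le C_N\,\varepsilon^{-1}\|\Lambda^3u\|. \tag{2}$$
The constant $C_N$ is independent of $\varepsilon,t,u$. The operators $W$ and $K-P_1$ are pseudodifferential. Their symbols are given by a finite explicit recursion on the Taylor coefficients of $H$ along $\Gamma$.

Thus $K$ is a direct sum of operators in the single variable $s$, scalar for $n=0$ and $2\times2$ for $n\ge1$. For an arbitrary wavepacket and an arbitrary slope, the error is $O(\varepsilon^{N/2-1}\langle t\rangle)$. It grows only linearly in time, at every order.

**Corollary 2.** Let $M\ge1$ and $|t|\le\varepsilon^{-M}$.

1. If $u$ is $\delta$-localized and $N\delta\ge2M+1$, the error in (1) is $O(\varepsilon^M)$.
2. If $u$ is $\frac12$-localized, then $\|\Pi Ju(t)\|=\|\Pi Ju\|+O(h)$, uniformly for $\Pi\in\{\Pi_0,\Pi_n^\pm\}$.

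So there is no scattering between branches on any polynomial time scale. The next theorem identifies what does happen at $t\sim h^{-1}$.

For the standard operator, $s$ is arclength and $\theta'$ is the curvature. Let $\kappa_{\nu\nu}=\nabla^2\kappa(\nu,\nu)$, and define on $\Gamma$
$$\mathsf a=\frac{\theta'^2}{2\rho^2},\qquad \mathsf b=\frac{\theta'^2}{2\rho}+\frac{\theta'\kappa_{\nu\nu}}{4\rho^2}-\frac{\rho'^2}{16\rho^3}.$$
Let $E_tf(s)=h^{-1/2}f((s-t)/h)$. When $\Gamma$ is closed, replace this by $\sum_j(-1)^jh^{-1/2}f((s+jL-t)/h)$. With $\Omega=(\varphi_0,0)$, the chiral wavepacket at $\mathbf x(t)$ with profile $f$ is
$$\mathcal W_tf=J^*(E_tf\,\Omega).$$
By (9) below, this is the wavepacket of [BBD+] up to normalization and $O_{L^2}(h)$.

**Theorem 3 (Airy law).** Let $H$ be standard and $f\in\mathcal S(\mathbb R)$. Define
$$\widehat{f_t}(\zeta)=\exp\Big(ih\int_0^t\big(\mathsf a(s)\zeta^3-\mathsf b(s)\zeta\big)\,ds\Big)\widehat f(\zeta).$$
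Then, for all $t\in\mathbb R$,
$$\|e^{-itH/\varepsilon}\mathcal W_0f-\mathcal W_tf_t\|\le Ch\,(1+\varepsilon t^2).$$

The error stays $O(h)$ for $|t|\lesssim\varepsilon^{-1/2}$, and it tends to zero for $|t|\ll\varepsilon^{-3/4}$.

On a closed curve, the profile at time $T/h$ is $e^{iT(\bar{\mathsf a}D^3-\bar{\mathsf b}D)}f+O(h)$, where bars denote means over $\Gamma$. Here $\bar{\mathsf a}>0$. For $T\ne0$ and $f\ne0$, this profile is not a multiple of a translate of $f$. So $\varepsilon^{-1/2}$ is the exact lifetime of dispersion-free propagation on every closed wall.

**Theorem 4.** Let $H$ be standard.

(a) If $\rho$ is constant, every wavepacket satisfies $(D_{2/3})$, and satisfies $(D_{1/2})$ if $\Gamma$ is open. In particular, Conjecture 1 of [BBD+] is true.

(b) Let $\kappa(x)=\rho(x_1)\tanh x_2$, where $\rho\in C_b^\infty$ is even, $\rho(s)=\cos^{-2}s$ for $|s|\le\pi/3$, and $\rho\ge4$ elsewhere. Let $u=h^{-1}e^{-|x|^2/2\varepsilon}(1,1)$, which has no chiral part. There are $c,R>0$ such that, for small $\varepsilon$,
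$$\|u(t)\|_{L^2(|x|\le Rh)}\ge c\qquad\text{for all }t\in\pi\mathbb Z\text{ with }|t|\le c/h. \tag{3}$$
Consequently $(D_\beta)$ fails for every $\beta<3/4$, and the restriction to short times in [D] cannot be removed.

The open case of (a) is close to results of [B, D]. The main point is the closed case, where the waves wind around $\Gamma$ up to $h^{-1}$ times.

The Klein–Gordon equations of [B] have the form $\varepsilon^2c^{-2}\partial_t^2u+(\varepsilon D\cdot\mathsf G\,\varepsilon D+\kappa^2-\varepsilon V)u=0$. Take $u/c$ as unknown, put $\gamma=c\,\mathsf G^{1/2}$, and rename $c\kappa$ as $\kappa$. The equation becomes
$$\varepsilon^2\partial_t^2u+Au=0,\qquad A=\varepsilon D\cdot\gamma\gamma^T\varepsilon D+\kappa^2+\varepsilon V_0+\varepsilon^2V_1\ge0,$$
with $V_0,V_1\in C_b^\infty$ real. For this equation, put $\Lambda=(A+\varepsilon)^{1/2}$, omit $Q$ from $J$, and use scalar functions, periodic in $s$ if $\Gamma$ is closed.

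**Theorem 5.** Assume (A), and fix $\delta$ and $M$. There are $U=e^{iW}J$ and a self-adjoint $K_+\ge0$, commuting with the projection onto each space $\{f(s)\varphi_n(y)\}$, such that the following holds. Let $u$ be a solution with $u(0)$ and $\varepsilon\partial_tu(0)$ $\delta$-localized. Let $v$ solve $\varepsilon^2\partial_t^2v+K_+v=0$ with the Cauchy data of $Uu$. Then
$$\|\Lambda(u-U^*v)\|+\|\varepsilon\partial_t(u-U^*v)\|\le C\varepsilon^M\qquad\text{for }|t|\le\varepsilon^{-M}.$$

**Method.** We use a Birkhoff normal form in a graded Moyal algebra, as in [CV]. Savale [S] developed such a normal form for magnetic Dirac operators. Decoupling by a dressing unitary is the idea of space-adiabatic theory [PST]. Here the gaps between branches are not uniform. We avoid dividing by them by solving the homological equation through $P_1^2$. This gives polynomial generators and treats all branches at once.

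## 2. Preliminaries

### 2.1 The operator in the tube

By (A) and the bounds on $\kappa$, the curve $\Gamma$ lies on a single graph of bounded slope within a fixed distance of each of its points. With the inverse function theorem, this shows that $\Phi$ is a diffeomorphism from a fixed strip $|y|<y_0$ (modulo $L$) onto a tube around $\Gamma$. All derivatives of $\Phi$ and $\Phi^{-1}$ are bounded. Following the gradient flow of $\kappa$ shows that $|\kappa|\ge c\min(1,\operatorname{dist}(\cdot,\Gamma))$.

Let $\operatorname{Op}$ be the $\varepsilon$-Weyl quantization. Write $w=(\xi,y,\eta)$, where $\xi,\eta$ are dual to $s,y$. Transport $H$ to the strip by the unitary map $u\mapsto|\det\Phi'|^{1/2}Q^*u\circ\Phi$. Multiply its symbol by a cutoff in $y$ equal to $1$ near $\operatorname{supp}\chi_0$. This gives a differential operator $P=\operatorname{Op}(p)$ on $\mathcal H$, where $p=p^0+\varepsilon p^1$ is Hermitian and $p^0$ is traceless.

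At $y=0$, a covector $\zeta$ satisfies $\gamma^T\zeta=\xi\tau+\sqrt\rho\,\eta\nu$. Moreover $\kappa\circ\Phi=\sqrt\rho\,y+O(y^2)$, and
$$Q^*(\sigma\cdot\tau,\ \sigma\cdot\nu,\ \sigma_3)\,Q=(\sigma_3,\sigma_2,\sigma_1).$$
Therefore
$$p^0=p_1+O(|w|^2),\qquad p_1=\xi\sigma_3+\sqrt\rho\,(y\sigma_1+\eta\sigma_2).$$

### 2.2 Energy controls localization

On $\mathbb R^2$, call $\varepsilon D_1,\varepsilon D_2,\kappa,h$ *letters*. Let $|u|_k=\sum\|Yu\|$, summed over all words $Y$ of $k$ letters. On $\mathcal H$, define $\|v\|_k$ in the same way from the letters $\varepsilon D_s,\varepsilon D_y,y,h$.

Let $\mathcal D^k$ be the set of finite sums $\sum fY$, with $Y$ of length $k$ and $f$ a matrix function bounded in $C_b^\infty(\mathbb R^2)$ uniformly in $\varepsilon$. The commutator of a letter $X$ with a letter, or with such an $f$, lies in $\varepsilon\mathcal D^0$. Hence
$$\mathcal D^k\mathcal D^l\subset\mathcal D^{k+l},\qquad[\mathcal D^k,X]\subset h\mathcal D^k.$$

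**Lemma 6.** For each $k$, the norms $|u|_k$ and $\|\Lambda^ku\|$ are equivalent, uniformly in $\varepsilon$. This holds in both the Dirac and the Klein–Gordon case.

*Proof.* In both cases $\Lambda\ge h$ and
$$\Lambda^2\in\varepsilon D\cdot\gamma\gamma^T\varepsilon D+\kappa^2+\varepsilon+h\mathcal D^1\subset\mathcal D^2.$$
By ellipticity, the domain of $\Lambda^k$ is the Sobolev space of order $k$, so we may take $u$ Schwartz. The display gives $\|\Lambda u\|\le C|u|_1$, and then $\|\Lambda^ku\|\le C|u|_k$. It also gives $c|u|_1^2\le\|\Lambda u\|^2+Ch|u|_1\|u\|$. Hence $|u|_1\le C\|\Lambda u\|$.

Apply this to $Yu$, with $Y$ of length $k+1$. We use $[\Lambda^2,Y]\in h\mathcal D^{k+2}$ and move one letter across the inner product:
$$|Yu|_1^2\le C|\langle Y\Lambda^2u,Yu\rangle|+C|\langle[\Lambda^2,Y]u,Yu\rangle|\le C|u|_{k+2}\big(|\Lambda^2u|_k+h|u|_{k+1}\big).$$
Summing over $Y$ gives $|u|_{k+2}\le C(|\Lambda^2u|_k+h|u|_{k+1})$. Induction completes the proof. ∎

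In the tube, $y$ and $\kappa$ are $C_b^\infty$ multiples of each other. The chain rule gives
$$\|Ju\|_k\le C|u|_k,\qquad|J^*v|_k\le C\|v\|_k. \tag{4}$$
A $C_b^\infty$ function vanishing in a fixed tube around $\Gamma$ is a $C_b^\infty$ multiple of every power of $\kappa$. This applies to $1-J^*J$ and to the coefficients of $[P,\chi_0]$. So, for all $N\ge1$,
$$\|(JH-PJ)u\|+\|(1-J^*J)u\|+|(1-J^*J)u|_1\le C_N|u|_N. \tag{5}$$

### 2.3 Symbols

Let $S^m$ be the class of matrix symbols $b(s,w;\varepsilon)$ whose $(s,w)$-derivatives of all orders are $O(\langle w\rangle^m)$, and which have an asymptotic expansion in integer powers of $\varepsilon$ in this class. Symbols are $L$-periodic when $\Gamma$ is closed.

We use two standard facts [Z, Chapter 4 and §5.3]. Symbols in $S^0$ define uniformly bounded operators. Also $\operatorname{Op}(b)\operatorname{Op}(b')=\operatorname{Op}(b\#b')$, where $b\#b'\in S^{m+m'}$ has the Moyal expansion. Antiperiodic functions are covered because they are $2L$-periodic.

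Each symbol has a Taylor series in $(w,\varepsilon)$ at $0$, with coefficients in $C_b^\infty(\mathbb R_s)$. The Moyal expansion defines a compatible product $\#$ on these series. Give $\xi,y,\eta$ weight $1$ and $\varepsilon$ weight $2$. Write $b=O_k$ if the series of $b$ contains only weights $\ge k$.

Let $\star$ be the Moyal product in $(y,\eta)$ alone. If $b,b'$ are homogeneous of weights $k,l$, then $b\star b'$ is homogeneous of weight $k+l$, and
$$b\#b'=b\star b'+O_{k+l+1}.$$
Indeed, $\varepsilon\,\partial_y\otimes\partial_\eta$ preserves weight, while $\varepsilon\,\partial_s\otimes\partial_\xi$ raises it by one.

**Lemma 7.** Let $k,m$ be integers with $k\ge2m\ge0$. If $b\in S^m$ and $b=O_k$, then $\|\operatorname{Op}(b)v\|\le C\|v\|_k$.

*Proof.* We induct on $k$; the case $k=0$ is $L^2$ boundedness. Fix a radial cutoff $\chi\in C_c^\infty(\mathbb R^3_w)$ equal to $1$ near $0$. Then
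$$b=\chi\,b(s,0;\varepsilon)+\sum_iw_ib_i,\qquad b_i=\chi\int_0^1(\partial_{w_i}b)(s,\lambda w)\,d\lambda+(1-\chi)\frac{w_i}{|w|^2}\,b .$$
The first term is $O(h^k)$ with all its derivatives. We have $b_i\in S^{m-1}$ and $b_i=O_{k-1}$.

Next, $w_ib_i=b_i\#w_i+\varepsilon b_i'$, where $b_i'$ is a constant multiple of a first derivative of $b_i$. So $b_i'\in S^{m-1}$ and $b_i'=O_{(k-2)_+}$. The induction hypothesis gives
$$\|\operatorname{Op}(b)v\|\le C\Big(h^k\|v\|+\sum_i\|\operatorname{Op}(w_i)v\|_{k-1}+\varepsilon\|v\|_{(k-2)_+}\Big)\le C\|v\|_k.\qquad∎$$

## 3. The formal normal form

Let $\mathfrak n=\frac12(y^2+\eta^2-\varepsilon\sigma_3)$ be the symbol of $\varepsilon\mathcal N$. Since $\mathfrak n$ is quadratic, we have exactly
$$\mathcal Cf:=\varepsilon^{-1}[\mathfrak n,f]_\#=\varepsilon^{-1}[\mathfrak n,f]_\star=i(y\partial_\eta-\eta\partial_y)f-\tfrac12[\sigma_3,f].$$
The map $\mathcal C$ is a derivation of both products. It is diagonal on products of matrix units with monomials in $\xi,\ y\pm i\eta,\ \varepsilon$. Its eigenvalues are integers, which we call *charges*. Write $f^{[m]}$ for the component of charge $m$.

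The map $\mathcal C$ preserves weight and tracelessness, commutes with setting $\varepsilon=0$, and satisfies $(\mathcal Cf)^*=-\mathcal C(f^*)$. Direct computation gives
$$\mathcal Cp_1=0,\qquad p_1\star p_1=\xi^2+2\rho\,\mathfrak n. \tag{6}$$

Call a series $g=g^0+\varepsilon g^1+\dots$ *admissible* if it is Hermitian, $g=O_3$, and $g^0$ is scalar. Then
$$\operatorname{ad}_gf=\frac i\varepsilon[g,f]_\#$$
contains no negative power of $\varepsilon$. The map $\operatorname{ad}_g$ raises weight by at least one and preserves Hermitian series. At $\varepsilon=0$, $\operatorname{ad}_gf$ equals $\{g^0,f^0\}+i[g^1,f^0]$, with $\{\cdot,\cdot\}$ the Poisson bracket. So $\operatorname{ad}_g$ also preserves tracelessness at $\varepsilon=0$.

**Proposition 8.** There are admissible polynomials $g_j$ ($j\ge3$) and Hermitian polynomials $k_j$ ($j\ge2$), homogeneous of weight $j$, with $\mathcal Ck_j=0$, such that for every $N\ge2$
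$$\exp(\operatorname{ad}_g)\,p=p_1+k_2+\dots+k_{N-1}+O_N,\qquad g=g_3+\dots+g_N .$$

*Proof.* For $N=2$ take $g=0$. Assume the statement for $N$, and let $r$ be the part of weight $N$ of $\exp(\operatorname{ad}_g)p$. It is Hermitian, and traceless at $\varepsilon=0$. Define
$$k_N=r^{[0]},\qquad q=\sum_{m\ne0}\frac{r^{[m]}}m,\qquad g_{N+1}=\frac{p_1\star q+q\star p_1}{2i\rho}. \tag{7}$$
Since $(r^{[m]})^*=r^{[-m]}$, the polynomial $q$ is anti-Hermitian. So $g_{N+1}$ is Hermitian. At $\varepsilon=0$, its numerator is the anticommutator of two traceless $2\times2$ matrices, which is scalar. Thus $g_{N+1}$ is admissible.

Functions of $(s,\xi)$ are central for $\star$. Hence (6) gives
$$\frac i\varepsilon[g_{N+1},p_1]_\star=\frac1{2\rho\varepsilon}[q,\,p_1\star p_1]_\star=-\mathcal Cq=k_N-r.$$
Adding $g_{N+1}$ to $g$ changes $\exp(\operatorname{ad}_g)p$ by this quantity plus $O_{N+1}$. This proves the statement for $N+1$. ∎

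## 4. Proofs of Theorem 1 and Corollary 2

With $g=g_3+\dots+g_N$ and the radial cutoff $\chi(w)$, define
$$W=\varepsilon^{-1}\operatorname{Op}(\chi g),\qquad K=P_1+\operatorname{Op}\big(\chi\,(k_2+\dots+k_{N-1})\big).$$
Both $W$ and $K-P_1$ are bounded and self-adjoint. So $K$ is self-adjoint, and its domain contains every $v$ with $\|v\|_1<\infty$. Since $\chi$ is radial, $\mathcal C(\chi k_j)=0$. Hence $K$ commutes with every $\Pi_n$.

**Step 1: $e^{iW}$ preserves the norms.** The symbol $\chi g$ is scalar modulo $\varepsilon$ and compactly supported in $w$. So for $b$ in any class $S^m$,
$$i[W,\operatorname{Op}(b)]=\operatorname{Op}(\mathcal Lb),\qquad\mathcal Lb\in S^0,$$
and $\mathcal L$ acts on Taylor series as $\operatorname{ad}_g$.

A word $Y$ of length $k$ is $h^l$ times an operator with a polynomial symbol that is $O_{k-l}$. Lemma 7 therefore gives $\|[W,Y]v\|\le C\|v\|_k$. In particular, for fixed $\varepsilon$, $W$ is bounded in the norm $\|\cdot\|_k$. We may thus write
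$$Ye^{i\lambda W}v=e^{i\lambda W}Yv+i\int_0^\lambda e^{i(\lambda-\lambda')W}[Y,W]\,e^{i\lambda'W}v\,d\lambda'.$$
Sum the norms over $Y$ and apply Gronwall's inequality. This gives $\|e^{i\lambda W}v\|_k\le C\|v\|_k$ for $|\lambda|\le1$, uniformly in $\varepsilon$.

**Step 2: conjugation.** Taylor's formula gives
$$e^{iW}Pe^{-iW}=\sum_{j<N}\frac{\operatorname{Op}(\mathcal L^jp)}{j!}+\int_0^1\frac{(1-\lambda)^{N-1}}{(N-1)!}\,e^{i\lambda W}\operatorname{Op}(\mathcal L^Np)\,e^{-i\lambda W}d\lambda.$$
The symbol $\mathcal L^Np\in S^0$ is $O_N$. By Proposition 8, the finite sum differs from $K$ by an operator whose symbol is in $S^1$ and is $O_N$. Lemma 7 and Step 1 give
$$\|(e^{iW}Pe^{-iW}-K)v\|\le C\|v\|_N.$$
Take $v=Uu$, and use (4), (5) and Lemma 6. We obtain
$$\|(UH-KU)u\|\le C\|\Lambda^Nu\|.$$

**Step 3: evolution.** The quantity $\|\Lambda^Nu(t)\|$ is conserved. Duhamel's formula therefore gives
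$$\|Uu(t)-e^{-itK/\varepsilon}Uu\|\le C|t|\,\varepsilon^{-1}\|\Lambda^Nu\|.$$
Since $\|U\|\le1$ and $U^*U=J^*J$, this and (5) prove (1). Finally, $\|(U-J)u\|\le\|WJu\|\le C\varepsilon^{-1}\|Ju\|_3$ by Lemma 7. This proves (2). ∎

For $\frac12$-localized $u$, (2) gives $Uu(t)=Ju(t)+O(h)$ for all $t$. Together with Step 3 and (5), this yields
$$\|u(t)-J^*e^{-itK/\varepsilon}Ju\|\le C\big(h+h^{N-2}|t|\big). \tag{8}$$

*Proof of Corollary 2.* Part 1 is immediate. For part 2, take $N$ large. Since $K$ commutes with $\Pi_n$, (1) and (2) give $\|\Pi_nJu(t)\|=\|\Pi_nJu\|+O(h)$, uniformly in $n\ge0$.

It remains to separate the signs, and we may assume $\varepsilon$ small. Write $u=u_++u_-$, with $u_+=1_{H\ge0}u$. Both parts are $\frac12$-localized. Let $\Pi^\pm=\sum_{n\ge1}\Pi_n^\pm$. On $\mathcal H_n$ we have $P_1^2\ge2n\varepsilon\inf\rho-C\varepsilon^{3/2}\sqrt n$. So $P_1\le-ch$ on the range of $\Pi^-$.

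By (5) and Lemma 7, $\|(JH-P_1J)u\|\le C\|\Lambda^2u\|$ for every $u$. Differentiating $\Pi^-e^{\lambda P_1}Je^{-\lambda H}u_+(t)$ in $\lambda$ gives
$$\Pi^-Ju_+(t)=\int_0^\infty\Pi^-e^{\lambda P_1}(JH-P_1J)\,e^{-\lambda H}u_+(t)\,d\lambda=O(h).$$
Likewise $\Pi^+Ju_-(t)=O(h)$. Hence $\Pi_n^\pm Ju(t)=\Pi_nJu_\pm(t)+O(h)$. Now apply the first paragraph to $u_\pm$. ∎

**Remark 9.** Suppose only that $\Gamma$ is a component of $\kappa^{-1}(0)$ with $\inf_\Gamma|\nabla\kappa|>0$. It still has a uniform tube, and it separates the plane. Choose $\tilde\kappa$ satisfying (A) and equal to $\kappa$ in a smaller tube, and let $\tilde H,\tilde\Lambda$ be the corresponding operators. Since $|\kappa-\tilde\kappa|\le C_N|\tilde\kappa|^N$, Lemma 6 and Duhamel's formula give
$$\|e^{-itH/\varepsilon}u-e^{-it\tilde H/\varepsilon}u\|\le C_N|t|\,\varepsilon^{-1}\|\tilde\Lambda^Nu\|.$$
So Theorem 1 and Corollary 2 hold with $\tilde\Lambda$ in place of $\Lambda$, and Theorems 3 and 4(a) hold unchanged. This covers the hypotheses on the wall in [B] and [BBD+].

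## 5. Proof of Theorem 3

### 5.1 The coefficients

Let $H$ be standard. Put
$$\alpha=\frac{\theta'}{\sqrt\rho},\qquad \ell=\frac{\rho'}{2\rho},\qquad d=\frac{\kappa_{\nu\nu}}{2\rho}.$$
Then $\partial_s\Phi=(1+\alpha y)\tau-\ell y\rho^{-1/2}\nu$ and $\partial_y\Phi=\rho^{-1/2}\nu$. So, near $y=0$,
$$p=\frac{\xi+\ell y\eta}{1+\alpha y}\,\sigma_3+(\kappa\circ\Phi)\,\sigma_1+\sqrt\rho\,\eta\,\sigma_2 .$$

There is no term of order $\varepsilon$, for two reasons. First, the unitary change of variables turns $\varepsilon D_j$ into a symmetric operator that is $\varepsilon/i$ times a real first-order operator. The Weyl symbol of such an operator has no subprincipal part. Second, conjugation by $Q$ adds a multiple of $Q^*\big(\sigma_3(\sigma\cdot\tau)+(\sigma\cdot\tau)\sigma_3\big)Q$, which is zero.

The terms of weights two and three are, for some function $d_1(s)$,
$$p_2=(\ell y\eta-\alpha\xi y)\sigma_3+d\,y^2\sigma_1,\qquad p_3=(\alpha^2\xi y^2-\alpha\ell y^2\eta)\sigma_3+d_1y^3\sigma_1.$$
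The three terms of $p_2$ have charges $\pm2$, charges $\pm1$, and odd charges, respectively. Hence $k_2=0$.

By (7), $g_3$ has no component of charge zero, and so neither has $\operatorname{ad}_{g_3}p_1$. Using $\frac i\varepsilon[g_3,p_1]_\star=-p_2$, we get
$$k_3=\Big(p_3+\frac i{2\varepsilon}[g_3,p_2]_\star\Big)^{[0]}.$$

Now quantize in $(y,\eta)$ only, with $(s,\xi)$ as parameters. A symbol of charge $m$ shifts $\mathcal N$ by $m$. So $k_3\Omega=e(s,\xi)\Omega$ for a scalar $e$, and $\operatorname{Op}(k_3)$ acts on $\mathcal H_0$ as $\operatorname{Op}(e)$. Since $p_1\Omega=\xi\Omega$, (7) gives $g_3\Omega=(2i\rho)^{-1}(p_1+\xi)\mathcal N^{-1}p_2\Omega$. Therefore
$$e=\langle\Omega,p_3\Omega\rangle-\frac1{2\rho\varepsilon}\big\langle p_2\Omega,\ (p_1+\xi)\,\mathcal N^{-1}p_2\Omega\big\rangle .$$

The first term is $\frac12\alpha^2\varepsilon\xi$. For the second, use
$$y\varphi_0=\sqrt{\varepsilon/2}\,\varphi_1,\qquad y^2\varphi_0=\tfrac\varepsilon2(\varphi_0+\sqrt2\,\varphi_2),\qquad\operatorname{Op}(y\eta)\varphi_0=\tfrac{i\varepsilon}{\sqrt2}\,\varphi_2.$$
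In the basis $(\varphi_n,0),(0,\varphi_{n-1})$, the components of $p_2\Omega$ for $n=1,2,3$ are
$$\big(-\alpha\xi\sqrt{\varepsilon/2},\ d\varepsilon/2\big),\qquad\big(i\ell\varepsilon/\sqrt2,\ 0\big),\qquad\big(0,\ d\varepsilon/\sqrt2\big),$$
and the others vanish. In the same basis,
$$p_1+\xi=\begin{pmatrix}2\xi&\sqrt{2n\varepsilon\rho}\\ \sqrt{2n\varepsilon\rho}&0\end{pmatrix}.$$
The second inner product is thus $\alpha^2\varepsilon\xi^3-\sqrt\rho\,\alpha d\,\varepsilon^2\xi+\frac12\ell^2\varepsilon^2\xi$. We conclude that
$$e=-\mathsf a(s)\,\xi^3+\varepsilon\,\mathsf b(s)\,\xi .$$
For a special class of walls, a first corrector growing like $\int\theta'^2$ was found in [BBD+, §4]. Theorem 3 resums such secular terms.

### 5.2 The evolution

Let $S$ be the variable of the profile. By Plancherel's theorem, $\|S^jD^lf_t\|\le C_{jl}\langle ht\rangle^j$. Also $\|E_t\psi\|\le C\|\langle hS\rangle\psi\|$ for every $\psi$; in the closed case this follows from the Cauchy–Schwarz inequality.

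These bounds make the theorem trivial when $h^3t^2\ge1$. So assume $|t|\le h^{-3/2}$. Then $h\langle ht\rangle\le2$, and the weight $\langle hS\rangle$ costs only a constant.

Take $N=4$, so that $K=P_1+\operatorname{Op}(\chi k_3)$. Put $v(t)=E_tf_t\,\Omega$. By Lemma 7, $\|\operatorname{Op}((1-\chi)k_3)v\|\le C\|v\|_6\le Ch^6$, so the cutoff is negligible. Next,
$$(D_t+D_s)E_tf_t=hE_t\big[(\mathsf a(t)D^3-\mathsf b(t)D)f_t\big],$$
$$\varepsilon^{-1}\operatorname{Op}(e)E_tf_t=E_t\big[\big(-h\,\mathsf a(t+hS)D^3+h\,\mathsf b(t+hS)D+h^2R_t\big)f_t\big].$$
Here $R_t$ is a second-order differential operator with uniformly bounded coefficients. Since $\mathsf a$ and $\mathsf b$ are Lipschitz, adding the two lines gives
$$\|(D_t+K/\varepsilon)v(t)\|\le Ch^2\langle ht\rangle.$$
Hence $\|e^{-itK/\varepsilon}v(0)-v(t)\|\le Ch^2|t|\langle ht\rangle$.

By (4), $\mathcal W_0f=J^*v(0)$ is $\frac12$-localized. Also $J\mathcal W_0f=\chi_0^2v(0)=v(0)+O(h)$. Now (8) bounds the total error by $C(h+h^2|t|\langle ht\rangle)\le Ch(1+\varepsilon t^2)$. ∎

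## 6. Proof of Theorem 4

Let $u=h^{-1}F((x-\mathbf x(0))/h)$, and define
$$G(S,Y)=\rho(0)^{-1/4}Q(0)^*F\big(S\tau(0)+\rho(0)^{-1/2}Y\nu(0)\big).$$
Then
$$Ju=h^{-1}G(s/h,y/h)+O_{L^2}(h), \tag{9}$$
where the main term is antiperiodized if $\Gamma$ is closed. Indeed, outside a small fixed neighbourhood of the base point, both $Ju$ and the main term are $O_{L^2}(h^\infty)$. Inside it, $\Phi(hS,hY)$ differs from its linearization by $O(h^2(S^2+Y^2))$, and the mean value theorem applies. The estimate is uniform in the base point.

Expand $G=\sum_n\big(G_n^+(S)\phi_n(Y),\ G_n^-(S)\phi_{n-1}(Y)\big)$. Every Schwartz seminorm of $G_n=(G_n^+,G_n^-)$ decays rapidly in $n$. Since $k_2=0$, we have $K=P_1$ for $N=3$. Thus (8) gives
$$u(t)=J^*e^{-itP_1/\varepsilon}\big[h^{-1}G(s/h,y/h)\big]+O_{L^2}(h\langle t\rangle). \tag{10}$$
The term $n=0$ is the chiral wavepacket $\mathcal W_tG_0^+$.

### 6.1 Part (a)

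Let $\rho$ be constant and $n\ge1$. Put $m=\sqrt{2n\rho}$ and $\omega=\sqrt{\zeta^2+m^2}$. Let $A_\pm(\zeta)$ be the projection of $\widehat{G_n}(\zeta)$ onto the eigenspace of $\zeta\sigma_3+m\sigma_1$ for the eigenvalue $\pm\omega$. Then $|A_\pm|+|A_\pm'|\le C_kn^{-k}\langle\zeta\rangle^{-k}$ for all $k$.

The Hermite functions are uniformly bounded, and $J^*$ is bounded on $L^\infty$. So the $n$th term of (10) is bounded pointwise by $Ch^{-1}\sum_\pm\sup_s|\Sigma_n^\pm|$, where
$$\Sigma_n^\pm=\int A_\pm\,e^{i(s\zeta\mp t\omega)/h}\,d\zeta\qquad\text{or}\qquad\Sigma_n^\pm=h\!\!\sum_{\zeta\in\frac{2\pi h}L(\mathbb Z+\frac12)}\!\!A_\pm\,e^{i(s\zeta\mp t\omega)/h}$$
for open or closed $\Gamma$, respectively.

For $t\le1$, the trivial bound $|\Sigma_n^\pm|\le Cn^{-2}$ suffices. For $t\ge1/h$, the $L^2$ error in $(D_\beta)$ absorbs everything. So let $1\le t\le1/h$.

*Open curves.* Van der Corput's lemma [St, VIII.1.2] bounds $\int_Ie^{i\varphi}A$ by $C(\inf_I|\varphi''|)^{-1/2}(\sup_I|A|+\int_I|A'|)$. Apply it on unit intervals, with $\omega''=m^2/\omega^3$. This gives $|\Sigma_n^\pm|\le Cn^{-2}(h/t)^{1/2}$, which proves $(D_{1/2})$.

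*Closed curves.* We use the third derivative test [T, Theorem 5.11]. If $\varphi$ is real and $\lambda\le|\varphi'''|\le C_0\lambda$ on an interval $I$, then
$$\Big|\sum_{j\in I\cap\mathbb Z}e^{2\pi i\varphi(j)}\Big|\le C\big(|I|\lambda^{1/6}+|I|^{1/2}\lambda^{-1/6}+1\big),$$
with $C$ depending only on $C_0$.

Split the sum into dyadic blocks $Z\le\pm\zeta<2Z$, with $Z\ge\pi h/L$. We have $\omega'''=-3m^2\zeta/\omega^5$. So on each subinterval of a block, the test applies with $|I|\le CZ/h$ and
$$\lambda\asymp th^2\lambda_0,\qquad\lambda_0=\frac{m^2Z}{(m^2+Z^2)^{5/2}},\qquad c\,n^{-3/2}Z\langle Z\rangle^{-5}\le\lambda_0\le C.$$
Since $h^2\le th^2\le h$, the unweighted sum over such a subinterval, multiplied by $h$, is at most
$$C\big(Z\lambda^{1/6}+(hZ)^{1/2}\lambda^{-1/6}+h\big)\le Ch^{1/6}n^{1/4}Z^{1/3}\langle Z\rangle .$$
Insert $A_\pm$ by summation by parts, and sum over dyadic $Z$. This gives
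$$|\Sigma_n^\pm|\le Cn^{-2}h^{1/6}\le Cn^{-2}h^{-1/3}t^{-1/2}.$$
The terms $n\ge1$ therefore sum to $O_{L^\infty}(h^{-4/3}t^{-1/2})$. This is $(D_{2/3})$. ∎

### 6.2 Part (b)

Here $\mathbf x(s)=(-s,0)$, $\rho(0)=1$, and the second column of $Q$ is proportional to $(1,1)$. So only $n=1$ occurs in (10):
$$u(t)=J^*\big(v_+(t)\varphi_1,\ v_-(t)\varphi_0\big)+O_{L^2}(h\langle t\rangle), \tag{11}$$
where
$$v(t)=e^{-itT}v_0,\qquad T=D_s\sigma_3+h^{-1}m\,\sigma_1,\qquad m=\sqrt{2\rho},$$
and $v_0$ is a fixed nonzero multiple of $h^{-1/2}(0,e^{-s^2/2\varepsilon})$. For $|s|\le\pi/3$, the mass $m=\sqrt2/\cos s$ is of Pöschl–Teller type, as for the Dirac operator on two-dimensional anti-de Sitter space. We use the well-known $\mathfrak{sl}_2$ symmetry of that model.

*An energy cutoff.* We have $(hT)^2=h^2D_s^2+m^2+hm'\sigma_2$. This is a direct sum of two scalar Schrödinger operators, and it is $\ge1$ for small $h$. Take $\psi\in C_c^\infty((1,3);[0,1])$ with $\psi(2)=1$, and put $\Psi=\psi(h^2T^2)$.

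By the functional calculus [DS, Theorem 8.7], $\Psi$ is an $h$-pseudodifferential operator whose symbol decays rapidly in the dual variable $\zeta$. Its principal symbol is the scalar $\psi(\zeta^2+m^2)$. All terms of its expansion are supported in $\{\zeta^2+m^2\le3\}\subset\{|s|\le\pi/4\}$.

Since $\Psi$ commutes with $T$, the Wigner function of the Gaussian gives, for small $h$,
$$\langle v(t),\Psi v(t)\rangle=\langle v_0,\Psi v_0\rangle=C\iint\psi\big(\zeta^2+m(hS)^2\big)e^{-S^2-\zeta^2}dS\,d\zeta+O(h)\ge c_0>0. \tag{12}$$

*A periodic observable.* Choose a real $z\in C_b^\infty(\mathbb R)$ with $z=\sin s$ for $|s|\le\pi/3$ and $|z|\ge\frac12$ elsewhere. Put
$$B_1=\tfrac12(Tz+zT),\qquad B_2=\tfrac12(D_sz'+z'D_s).$$
Then
$$i[T,B_1]=\tfrac i2[T^2,z]=B_2,\qquad i[T,B_2]=\tfrac12(D_sz''+z''D_s)\sigma_3-h^{-1}z'm'\sigma_1.$$
For $|s|\le\pi/3$ we have $z''=-z$ and $z'm'=zm$. Hence $i[T,B_2]=-B_1+\mathcal R$, where the coefficients of $\mathcal R$ vanish on that interval. By the support property of $\Psi$, $\|\mathcal R\Psi\|=O(h^\infty)$.

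The vectors $X_j(t)=e^{itT}B_j\Psi v(t)$ therefore satisfy $\dot X_1=X_2$ and $\dot X_2=-X_1+O(h^\infty)$, uniformly in $t$. It follows that
$$X_1(t)=X_1(0)\cos t+X_2(0)\sin t+O(h^\infty|t|).$$
We have $\|B_1v_0\|\le C$, because $|z|\le C|s|$. We also have $\|[B_1,\Psi]\|\le C$, because $hB_1$ is an $h$-differential operator and $\Psi$ has scalar principal symbol. So $\|X_1(0)\|\le C$, and
$$\|B_1\Psi v(t)\|\le C\qquad\text{for }t\in\pi\mathbb Z,\ |t|\le1/h.$$

*Refocusing.* We have $Tz=B_1-\frac i2z'\sigma_3$ and $|T|\ge1/h$. So at these times $\|z\Psi v(t)\|\le Ch$. Thus $\|\Psi v(t)\|_{L^2(|s|\ge Rh)}\le C/R$ whenever $Rh\le1$.

For a large fixed $R$, (12) then forces $\|v(t)\|_{L^2(|s|\le Rh)}\ge c_1>0$. The functions $\varphi_0$ and $\varphi_1$ are concentrated at scale $h$. So (11) gives (3), after enlarging $R$ and taking $c$ small.

*Consequences.* If $(D_\beta)$ held, (3) would give
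$$c\le Ch\langle t\rangle+Ch^{1-2\beta}\langle t\rangle^{-1/2}.$$
Choose $t\in\pi\mathbb N$ with $ht$ tending to a sufficiently small positive constant. Then $c/2\le Ch^{3/2-2\beta}$ as $h\to0$, so $\beta\ge3/4$.

Similarly, a remainder $O_{L^\infty}(\varepsilon^{-1/4})+O_{L^2}(\varepsilon^{1/4})$ has norm $O(\varepsilon^{1/4})$ on the disc $|x|\le Rh$. This contradicts (3) at $t=\pi$. ∎

## 7. Proof of Theorem 5

Transport $A$ to the strip as in §2.1. Its symbol $p\in S^2$ is real and scalar, and
$$p=p_2+O_3,\qquad p_2=\xi^2+\rho\,(y^2+\eta^2)+\varepsilon V_0(\mathbf x(s)).$$
Estimates (4) and (5) hold with $A$ in place of $H$.

Now $\mathcal C=i(y\partial_\eta-\eta\partial_y)$, and $\frac i\varepsilon[g,p_2]_\star=-2i\rho\,\mathcal Cg$. So a real remainder $r$ of weight $j\ge3$ is reduced to $k_j=r^{[0]}$ by the real generator $g_j=q/(2i\rho)$, with $q$ as in (7).

For $N\ge4$, Steps 1 and 2 of §4 then apply, with $S^2$ in place of $S^1$. They give $U$ and $K=\operatorname{Op}(p_2+\chi\sum_{3\le j<N}k_j)$ such that
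$$\|(UA-KU)u\|\le C\|\Lambda^Nu\|.$$
The operator $K$ is self-adjoint and commutes with the Hermite projections. It satisfies $\|v\|_1^2\le C\langle(K+C)v,v\rangle$, so it is bounded below uniformly in $\varepsilon$.

Write $K=K_+-K_-$ for its positive and negative parts. For $\mu>0$ let $\Pi=1_{K<-\mu}$. Since $A\ge0$,
$$K\Pi Uu=\int_0^\infty K\Pi e^{\lambda K}(UA-KU)\,e^{-\lambda A}u\,d\lambda.$$
Hence $\|K_-Uu\|\le\mu\|u\|+C\mu^{-1}\|\Lambda^Nu\|$. We take $\mu=\varepsilon^{\delta N/2}$.

For the solution $u$, the spectral theorem gives
$$\|\Lambda^ku(t)\|+\|\Lambda^k\varepsilon\partial_tu(t)\|\le C_k(1+|t|/\varepsilon)\,\varepsilon^{\delta k}.$$
So $r=Uu-v$ has zero Cauchy data and satisfies
$$\|\varepsilon^2\partial_t^2r+K_+r\|\le C(1+|t|/\varepsilon)\,\varepsilon^{\delta N/2}.$$
Since $K_+\ge0$, Duhamel's formula gives
$$\|r\|+\|K_+^{1/2}r\|+\|\varepsilon\partial_tr\|\le C(1+|t|/\varepsilon)^3\,\varepsilon^{\delta N/2}.$$
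The left side controls $\|r\|_1$. By (4) and Step 1, it therefore controls $\|\Lambda U^*r\|$.

Finally, $u-U^*v=(1-J^*J)u+U^*r$. The first term and its time derivative are bounded by (5). Taking $\delta N/2\ge4M+3$ proves the theorem. ∎
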